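\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bF}{\mathbf{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\chr}{char}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
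\newtheorem{ex}[thm]{Example}

\title[Fano Schemes of Toric Complete Intersections]{Non-Emptiness and Irreducible Components of Fano Schemes of Toric Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complete intersection in a projective toric variety $Y$, and let $V$ be the part of the Fano scheme $\bF_k(X)$ lying in one irreducible component of $\bF_k(Y)$. Ilten and Kelly gave sufficient conditions for $V$ to be non-empty when $Y$ is nonsingular. We give a necessary and sufficient condition, for arbitrary $Y$ and in any characteristic. We keep only their surjectivity hypothesis, which holds for all basepoint free classes when $Y$ is normal. We then show that for general $X$ the irreducible components of $V$ are governed by one explicit subsystem of the equations. This gives a connectedness theorem and, in characteristic zero, a formula for the number of components.
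\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
The points of the Fano scheme $\bF_k(X)$ of an embedded projective variety $X$ are the $k$-planes lying on $X$. For a general complete intersection in projective space, one knows when $\bF_k(X)$ is non-empty, that it is then smooth of the expected dimension, and when it is connected. These results are due to Debarre and Manivel \cite{DM}, following earlier work such as \cite{AK,BV}. When the general complete intersection contains no $k$-plane, the codimension of the locus of those that do was computed in \cite{BCFS}.

Now let the ambient space be a projective toric variety $Y$. Ilten and Zotine \cite{IZ} showed that the irreducible components $Z_{\pi,k}$ of $\bF_k(Y)$ are indexed by maximal Cayley structures $\pi$. For $X\subset Y$ cut out by divisors of classes $\alpha_1,\ldots,\alpha_r$, Ilten and Kelly \cite{IK} studied the schemes $V_{\pi,k}=\bF_k(X)\cap Z_{\pi,k}$ and defined their expected dimension $\phi$. Under a surjectivity hypothesis \eqref{eqn:dd}, which they show cannot be omitted, a general $V_{\pi,k}$ is empty or has dimension $\phi$.

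Their main result \cite[Theorem 3.8, Corollaries 3.10 and 3.11]{IK} is a sufficient condition for non-emptiness in characteristic zero. Besides \eqref{eqn:dd} and $\phi\geq 0$, it asks that $Y$ be nonsingular, that the classes $\alpha_i$ remain positive after subtracting invariant prime divisors, and that two further numerical conditions hold. They point out in \cite[Remark 3.13]{IK} that their method does not reach connectedness.

For complete intersections in a torus, as opposed to their Fano schemes, the corresponding questions are settled. Khovanskii \cite{Kh} determined the number of irreducible components of a general system with given Newton polytopes; see also \cite{Yu}. Zhizhin \cite{Zh} extended this to all characteristics.

\subsection{Summary of Results}
In this article we determine exactly when $V_{\pi,k}$ is non-empty, and how many irreducible components it has, assuming only \eqref{eqn:dd}. The variety $Y$ may be singular, and even non-normal.

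A Cayley structure $\pi$ of length $\ell$ gives a family of $\ell$-planes in $Y$, parametrized by a torus $T_\pi$. On these planes the $i$th equation of $X$ is a form of some degree $\delta_i$ in $y_0,\ldots,y_\ell$, whose coefficients are Laurent polynomials on $T_\pi$. Choose subsets $I\subset\{1,\ldots,r\}$ and $J\subset\{0,\ldots,\ell\}$ with $n=\#J-(\ell-k)\geq 1$. Every $k$-plane of $\PP^\ell$ contains an $(n-1)$-plane of the coordinate subspace $\PP^J$. So a $k$-plane on $X$ yields a solution of a smaller Fano problem, involving only the equations in $I$ and the variables in $J$. We attach to it the integer
\[
\phi(I,J)=b(I,J)+n(\ell-k)-\sum_{i\in I}\binom{n-1+\delta_i}{\delta_i}-q(I,J).
\]
Here $b(I,J)$ is the dimension of the Minkowski sum of the Newton polytopes of the coefficients that occur. The correction $q(I,J)$ is zero unless the degrees are one $2$ together with some $1$'s and $0$'s. Subsystems in which all degrees are zero are treated by taking $J=\emptyset$ and $n=0$. See Definition \ref{defn:pairs} for the details. Our results are as follows.
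\begin{enumerate}
\item The scheme $V_{\pi,k}$ is non-empty for general $X$, or equivalently for all $X$, \emph{if and only if} all $\phi(I,J)$ are non-negative. Otherwise, the $X$ for which it is non-empty form a locus of codimension exactly $-\min\phi(I,J)$ (Theorem \ref{thm:empty}).
\item If $\phi(I,J)>0$ whenever $I\neq\emptyset$, then $V_{\pi,k}$ is irreducible for general $X$ and connected for all $X$ (Theorem \ref{thm:comp}).
\item Whenever all $\phi(I,J)\geq 0$, there is a largest pair with $\phi(I,J)=0$, and the general $V_{\pi,k}$ has as many irreducible components as the subproblem of that pair (Theorem \ref{thm:comp}). In characteristic zero, this number is an explicit combination of mixed volumes (Theorem \ref{thm:count}).
\end{enumerate}

For ample classes on a nonsingular $Y$, the criterion collapses to the single inequality $\phi\geq q$, where $q$ is the correction for the whole system; strict inequality implies connectedness (Corollary \ref{cor:ample}). For basepoint free classes on a normal $Y$, we obtain all irreducible components of $\bF_k(X)$ for general $X$ (Corollary \ref{cor:all}).

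We do not give a criterion without \eqref{eqn:dd}. Example \ref{ex:char} shows that one of the above kind cannot exist: without \eqref{eqn:dd}, non-emptiness depends on the characteristic, even for nonsingular $Y$.

\begin{ex}[See Example \ref{ex:cone} for details]
Let $Y$ be the cone, with vertex a line, over the quadratic Veronese embedding of $\PP^b$. Let $X$ be its intersection with a general hypersurface of degree $\delta\le b$. The lines on $X$ in the rulings of the cone form a family of the expected dimension $b+1-\delta>0$. In contrast with the classical case, this family has $\delta$ irreducible components, one for each point of $X$ on the vertex.
\end{ex}

\subsection{Organization}
In \S\ref{sec:prelim} we describe the equations of $X$ along the planes of a Cayley structure and define the numbers $\phi(I,J)$. In \S\ref{sec:bertini} we prove a Bertini-type statement for the preimage of an arbitrary variety under a general tuple of Laurent polynomials. It replaces the normal bundle computation of \cite{IK} by a dimension count on a fiber square. This device is classical \cite{Jou}, and was applied to toric complete intersections in \cite{Zh}. The passage to a largest subsystem with no room to spare is modelled on \cite{Kh}. We prove the non-emptiness theorem in \S\ref{sec:empty} and count components in \S\ref{sec:count}. Numbered references to \cite{IK} are to its arXiv version.

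\section{Preliminaries and Expected Dimensions}\label{sec:prelim}
\subsection{Toric Varieties and Cayley Structures}
The field $\KK$ is algebraically closed, of any characteristic unless we say otherwise. Let $\A$ be a finite subset of a lattice. Let $Y\subset\PP^{\#\A-1}$ be the associated toric variety, with torus $T$ and homogeneous coordinates $x_v$, $v\in\A$. Each face $\tau$ of $\A$ gives an orbit closure $Y_\tau\subset Y$. See \cite{CLS} for generalities.

A \emph{Cayley structure} is a surjection $\pi$ from a face $\tau$ onto the standard basis $\{e_0,\ldots,e_\ell\}$ of $\ZZ^{\ell+1}$ which preserves affine relations. We fix one, together with an integer $1\le k\le\ell$, and put $a=\ell-k$. We do not assume that $\pi$ is maximal.

Let $\tau_j=\pi^{-1}(e_j)$, choose $v_j\in\tau_j$, and let $Q_j=\conv(\tau_j-v_j)$. The sets $\tau_j-v_j$ generate a lattice $\Lambda$ of rank $b=\dim\tau-\ell$. Set $T_\pi=\Hom(\Lambda,\KK^*)$ and define $\iota:T_\pi\times\PP^\ell\to Y$ by
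\[
x_{v_j+w}=t^wy_j\quad (w\in\tau_j-v_j),\qquad x_v=0\quad(v\notin\tau).
\]
This morphism has dense image in $Y_\tau$. It is equivariant for an action of $T$ on the source whose dense orbit is $\{y_0\cdots y_\ell\neq0\}$.

Each $\iota(\{t\}\times\PP^\ell)$ is an $\ell$-plane. Let $Z_{\pi,\ell}$ be the closure of this family in $\bF_\ell(Y)$, and let $Z_{\pi,k}$ be the variety of $k$-planes contained in a member of $Z_{\pi,\ell}$. By \cite[Theorem 3.4]{IZ}, the irreducible components of $\bF_k(Y)$, with reduced structure, are the $Z_{\pi,k}$ for the maximal $\pi$ of length at least $k$. The natural map
\begin{equation}\label{eqn:bir}
T_\pi\times\Gr(k+1,\KK^{\ell+1})\to Z_{\pi,k}
\end{equation}
is birational. Indeed, from a plane on which no $x_{v_j}$ vanishes identically, one recovers $t$ from the ratios $x_{v_j+w}/x_{v_j}$, and then the point of the Grassmannian by projecting to the coordinates $x_{v_j}$.

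\subsection{Restricting Sections}
Let $\alpha_1,\ldots,\alpha_r$ be classes of $T$-invariant Cartier divisors on $Y$, and let $\mcH=\bigoplus_iH^0(Y,\CO(\alpha_i))$. For $f\in\mcH$, let $X\subset Y$ be its zero scheme and set $V_{\pi,k}=\bF_k(X)\cap Z_{\pi,k}$. We never need $X$ to have codimension $r$. Let $\delta_i$ be the degree of $\alpha_i$ on the planes of $Z_{\pi,\ell}$. An equation with $\delta_i<0$ vanishes on all these planes and may be discarded, so we take all $\delta_i\geq0$.

Except in Example \ref{ex:char}, we assume throughout the following condition.
\begin{equation}\label{eqn:dd}\tag{$\dagger\dagger$}
\begin{array}{l}
\text{For all $i$ and all $[L]\in Z_{\pi,\ell}$, the restriction map}\\
H^0(Y,\CO(\alpha_i))\to H^0(L,\CO_L(\delta_i))\text{ is surjective.}
\end{array}
\end{equation}
This is the condition of the same name in \cite{IK}, phrased in terms of planes. It holds for the classes $\CO_Y(\delta)$, $\delta\geq 0$, on any $Y$. It also holds in the following case; compare \cite[Lemma 2.9]{IK}.

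\begin{lemma}\label{lemma:bpf}
If $Y$ is normal, then \eqref{eqn:dd} holds if and only if no $\alpha_i$ has a basepoint on $Y_\tau$.
\end{lemma}
\begin{proof}
The planes of $Z_{\pi,\ell}$ cover $Y_\tau$, which gives one implication. For the other, the locus in $Z_{\pi,\ell}$ where surjectivity fails is closed and $T$-stable. So it suffices to treat a $T$-fixed plane $L$, and we may assume $\delta=\delta_i>0$. Such an $L$ is an orbit closure and a coordinate subspace, say with coordinates $x_{u_0},\ldots,x_{u_\ell}$.

An eigensection $s_j$ not vanishing at the $j$th coordinate point restricts to $x_{u_j}^\delta$, after scaling. Comparing weights gives $s_j/s_0=(x_{u_j}/x_{u_0})^\delta$. For $\mu\in\ZZ_{\ge0}^{\ell+1}$ with $|\mu|=\delta$, the rational section $s=s_0\prod_j(x_{u_j}/x_{u_0})^{\mu_j}$ satisfies $s^\delta=\prod_j s_j^{\mu_j}$. It is regular by normality, and it restricts to $\prod_jx_{u_j}^{\mu_j}$.
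\end{proof}

Fix isomorphisms $\iota^*\CO(\alpha_i)\cong\CO(\delta_i)$. An eigensection pulls back to zero or to a section with invariant divisor, hence to a multiple of a monomial $t^wy^\mu$. Let
\[
S=\{(i,\mu)\ |\ 1\le i\le r,\ \mu\in\ZZ_{\geq0}^{\ell+1},\ |\mu|=\delta_i\}.
\]
Then there are finite sets $B_s\subset\Lambda$, $s\in S$, such that
\[
\iota^*f_i=f_i(t;y)=\sum_{|\mu|=\delta_i}f_{i,\mu}(t)\,y^\mu,
\]
where the $f_s$ range independently over all Laurent polynomials supported on $B_s$. Since $V_{\pi,k}$ depends only on the $f_s$, we replace $\mcH$ by its quotient $\bigoplus_s\KK^{B_s}$. This affects neither codimensions nor general fibers.

Let $P_s=\conv B_s$, and let $U_s\subset\Lambda_\QQ$ be the span of the differences of elements of $B_s$. For a cocharacter $\nu$ of $T_\pi$, write $h_s(\nu)$ and $h_j(\nu)$ for the minima of $\nu$ on $P_s$ and on $Q_j$.

\begin{lemma}\label{lemma:support}
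Every $B_s$ is non-empty, and there are integer-valued functions $\beta_i$ such that
\[
h_{i,\mu}=\beta_i+\sum_j\mu_jh_j\qquad\text{for all }(i,\mu)\in S.
\]
\end{lemma}
\begin{proof}
Fix $i$ and $\nu$. The formulas $x_{v_j+w}=z^{\langle w,\nu\rangle-h_j(\nu)}y_j$ define a morphism $\mathbb A^1\times\PP^\ell\to Y$. Over $z\neq0$ it is obtained from $\iota$ by setting $t=\nu(z)$ and replacing $y_j$ by $z^{-h_j(\nu)}y_j$. Over $z=0$ it is still a linear embedding, so its image there is a plane of $Z_{\pi,\ell}$.

The pullback of $\CO(\alpha_i)$ is isomorphic to $\CO(\delta_i)$. Over $z\ne0$, such an isomorphism differs from the one induced by $\iota$ by a unit $\lambda z^{-\beta_i(\nu)}$, where $\lambda\in\KK^*$ and $\beta_i(\nu)\in\ZZ$. Thus the section $t^wy^\mu$, $w\in B_{i,\mu}$, pulls back to
\[
\lambda\, z^{\langle w,\nu\rangle-\sum_j\mu_jh_j(\nu)-\beta_i(\nu)}\,y^\mu.
\]
The exponent of $z$ is non-negative because the section is regular. By \eqref{eqn:dd} at $z=0$, for each $\mu$ it is zero for some $w$.
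\end{proof}

\subsection{Expected Dimensions}
By \eqref{eqn:dd}, the vector bundle on $Z_{\pi,k}$ with fibers $\bigoplus_iH^0(L,\CO_L(\delta_i))$ is generated by $\mcH$. The scheme $V_{\pi,k}$ is the zero scheme of the section given by $f$. The $V_{\pi,k}$ are therefore the fibers of a proper map $\Phi\to\mcH$, where $\Phi\subset\mcH\times Z_{\pi,k}$ is a vector bundle over $Z_{\pi,k}$. In particular, $\Phi$ is an integral variety of dimension $\dim\mcH+\phi$, where
\[
\phi=b+(k+1)a-\sum_{i=1}^r\binom{k+\delta_i}{k}
\]
is the expected dimension of \cite{IK}.

\begin{defn}\label{defn:pairs}
A \emph{pair} $(I,J)$ consists of subsets $I\subset\{1,\ldots,r\}$ and $J\subset\{0,\ldots,\ell\}$. Pairs are ordered by inclusion. Let $I_0$ and $I_+$ be the sets of $i\in I$ with $\delta_i=0$ and $\delta_i>0$, and put
\[
n=n_J=\max(0,\#J-a),\qquad a_I=a-\#\{i\in I\ |\ \delta_i=1\}.
\]
Let $S(I,J)$ be the set of $(i,\mu)\in S$ with $i\in I$ and $\mu_j=0$ for all $j\notin J$. Define
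\begin{align*}
U(I,J)&=\sum_{s\in S(I,J)}U_s,\qquad b(I,J)=\dim U(I,J),\\
q(I,J)&=\begin{cases}\binom{a_I}{2}&\text{if }\prod_{i\in I_+}\delta_i=2\text{ and }1\le a_I\le n,\\0&\text{otherwise},\end{cases}\\
\epsilon(I,J)&=\sum_{i\in I_+}\binom{n-1+\delta_i}{\delta_i}-na+q(I,J),\\
\phi(I,J)&=b(I,J)-\#I_0-\epsilon(I,J).
\end{align*}
The pair is \emph{admissible} if either $I_+\neq\emptyset$ and $n\geq1$, or $I_+=J=\emptyset$. It is \emph{critical} if it is admissible and $\phi(I,J)=0$.
\end{defn}

The pair $(\emptyset,\emptyset)$ is always critical. Let $\KK^J\subset\KK^{\ell+1}$ be the coordinate subspace indexed by $J$. The \emph{subproblem} of a pair is the family
\[
\Phi(I,J)=\{(f,t,L)\in\mcH\times T_\pi\times\Gr(n,\KK^J)\ |\ f_i(t;\,\cdot\,)_{|L}=0\text{ for all }i\in I\}
\]
over $\mcH$. It is a vector bundle over $T_\pi\times\Gr(n,\KK^J)$, and so is irreducible. When $n=0$, the conditions are simply $f_i(t)=0$ for $i\in I_0$. For the \emph{full pair} $(\{1,\ldots,r\},\{0,\ldots,\ell\})$, the subproblem is birational to $\Phi$ over $\mcH$, by \eqref{eqn:bir}.

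\section{General Laurent Polynomial Maps}\label{sec:bertini}
\subsection{Fiber Squares}
Let $\Psi\to H$ be a morphism of irreducible varieties, and let $H'$ be the closure of its image. Write $N(\Psi)$ for the number of irreducible components of the fiber over a general point of $H'$. Call an irreducible component of $\Psi\times_H\Psi$ \emph{horizontal} if it dominates $H'$. The following facts are standard.

\begin{lemma}\label{lemma:square}\
\begin{enumerate}
\item Horizontal components exist. They dominate both factors and have dimension $2\dim\Psi-\dim H+\codim H'$. If there is only one, then $N(\Psi)=1$.
\item If $\Psi'$ is irreducible and $\Psi'\dashrightarrow\Psi$ is a dominant rational map over $H$ with irreducible general fibers, then $N(\Psi')=N(\Psi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number $N(\Psi)$ is also the number of components $F_m$ of the geometric generic fiber \cite[9.7.8]{EGA}. These are conjugate over $\KK(H')$ and have dimension $\dim\Psi-\dim H'$. Horizontal components correspond to Galois orbits of products $F_m\times F_{m'}$, and the products with $m=m'$ form one orbit. This gives the first claim. For the second, $N(\Psi)$ is the degree of the separable closure of $\KK(H')$ in $\KK(\Psi)$, and $\KK(\Psi)$ is separably closed in $\KK(\Psi')$.
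\end{proof}

\subsection{A Bertini-Type Statement}
In this subsection, $S$ may be any finite set and the $B_s\subset\Lambda$ any non-empty finite sets. As before, $\mcH=\bigoplus_s\KK^{B_s}$. Let $R$ be an irreducible variety with a morphism $\rho=(\rho_s):R\to\KK^S$. For $S'\subset S$, let $D(S')\subset\KK^{S'}$ be the closure of the image of $\rho_{S'}=(\rho_s)_{s\in S'}$, and let $e(S')$ be its codimension. Set
\[
\Psi(S')=\{(f,t,x)\in\mcH\times T_\pi\times R\ |\ f_s(t)=\rho_s(x)\text{ for all }s\in S'\}.
\]
This is an affine space bundle over $T_\pi\times R$, so it is irreducible. Write $\Psi=\Psi(S)$.

The function $S'\mapsto\dim D(S')$ is the transcendence degree of $\{\rho_s\}_{s\in S'}$, hence the rank function of a matroid. Therefore $e$ is non-decreasing and satisfies
\begin{equation}\label{eqn:super}
e(S'\cup S'')+e(S'\cap S'')\geq e(S')+e(S'').
\end{equation}

For a subspace $U\subset\Lambda_\QQ$, let $S_U=\{s\ |\ U_s\subset U\}$. Let $G_U\subset T_\pi$ be the subtorus of codimension $\dim U$ on which $U\cap\Lambda$ is trivial. For $s\in S_U$, all elements of $B_s$ restrict to the same character $\chi_s$ of $G_U$. These characters define an action of $G_U$ on $\KK^{S_U}$.

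\begin{prop}\label{prop:bertini}
Let $c=\max_U\,(e(S_U)-\dim U)$. Note that $c\geq0$, by taking $U=0$.
\begin{enumerate}
\item The image of $\Psi$ in $\mcH$ has codimension at most $c$. Equality holds if $D(S_U)$ is $G_U$-stable for every $U$.
\item If $c=0$, there is a largest subspace $U^*$ with $e(S_{U^*})=\dim U^*$, and $N(\Psi)=N(\Psi(S_{U^*}))$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $c'$ be the codimension of the image. Consider a horizontal component $C$ of $\Psi\times_\mcH\Psi$, with points written $(f,t,x,t',x')$, and put $g=t'/t$. Let $S_C$ be the set of $s$ such that, everywhere on $C$, all characters in $B_s$ take the same value at $g$. Let $U_C=\sum_{s\in S_C}U_s$, so that $S_C\subset S_{U_C}$. We bound $\dim C$ by choosing the coordinates of a general point in turn.
\begin{itemize}
\item The point $(t,x)$ depends on at most $b+\dim R$ parameters.
\item The element $g$ lies in a subgroup of dimension $b-\dim U_C$.
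\item For $s\in S_C$ and $w\in B_s$ we have $\rho_s(x')=g^w\rho_s(x)$. So $x'$ lies in a prescribed fiber of $\rho_{S_C}$. Since $C$ dominates the second factor, $x'$ is general in $R$, and this fiber has dimension $\dim R-\#S_C+e(S_C)$.
\item Evaluation of $f_s$ at $t$ and at $t'$ gives two independent linear forms if $s\notin S_C$, and one if $s\in S_C$. So $f$ lies in an affine space of dimension $\dim\mcH-2\#S+\#S_C$.
\end{itemize}
We have $\dim\Psi=\dim\mcH+b+\dim R-\#S$. Adding up, we find
\[
\dim C\le2\dim\Psi-\dim\mcH+e(S_C)-\dim U_C.
\]
By Lemma \ref{lemma:square}, this means that
\begin{equation}\label{eqn:key}
c'\le e(S_C)-\dim U_C\le e(S_{U_C})-\dim U_C\le c.
\end{equation}

Suppose next that $D(S_U)$ is $G_U$-stable. The variety of $(f,t)$ with $(f_s(t))_{s\in S_U}\in D(S_U)$ has dimension $\dim\mcH+b-e(S_U)$. Its fibers over $\mcH$ are unions of cosets of $G_U$, so its image has codimension at least $e(S_U)-\dim U$. That image contains the image of $\Psi$. This proves the first claim.

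Now assume $c=0$, and call $U$ \emph{tight} if $e(S_U)=\dim U$. The zero subspace is tight. We have $S_{U\cap U'}=S_U\cap S_{U'}$ and $S_{U+U'}\supset S_U\cup S_{U'}$. For tight $U$ and $U'$, inequality \eqref{eqn:super} thus gives
\[
e(S_{U+U'})+e(S_{U\cap U'})\geq\dim(U+U')+\dim(U\cap U').
\]
Since $c=0$, the sum $U+U'$ is tight. Hence there is a largest tight subspace $U^*$; put $S^*=S_{U^*}$. By \eqref{eqn:key}, the subspace $U_C$ is tight for every horizontal $C$, so
\begin{equation}\label{eqn:inside}
S_C\subset S^*.
\end{equation}

Write $\mcH=\mcH^*\times\mcH'$, where $\mcH^*$ consists of the $f_s$ with $s\in S^*$. Let $\Omega$ be an algebraic closure of $\KK(\mcH^*)$. Over $\Omega$, the generic equations $f_s(t)=\rho_s(x)$, $s\in S^*$, define a subscheme $K$ of $T_\pi\times R$. It has $N=N(\Psi(S^*))$ irreducible components $K_1,\ldots,K_N$. The geometric generic fiber of $\Psi\to\mcH^*$ is an affine space bundle over $K$, and its components are the preimages $\Psi_m$ of the $K_m$. They are conjugate, because $\Psi$ is irreducible. Since $\Psi$ dominates $\mcH$, every $\Psi_m$ therefore dominates $\mcH'_\Omega$.

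Let $O_m\subset K_m\times K_m$ be the open set on which, for each $s\notin S^*$, the characters in $B_s$ do not all agree at $t'/t$. Over $O_m$, the fiber square of $\Psi_m\to\mcH'_\Omega$ is an affine space bundle, so it is irreducible or empty. The generic point of a horizontal component of this square maps to the generic point of a horizontal component of $\Psi\times_\mcH\Psi$. By \eqref{eqn:inside}, it lies over $O_m$. So there is just one horizontal component, and $\Psi_m\to\mcH'_\Omega$ has irreducible geometric generic fiber by Lemma \ref{lemma:square}.

These $N$ fibers have the same dimension. They are distinct, since $\Psi_m\cap\Psi_{m'}$ is a proper closed subset of $\Psi_m$ for $m\neq m'$. Their union is the geometric generic fiber of $\Psi\to\mcH$. Hence $N(\Psi)=N$.
\end{proof}

\section{Non-Emptiness}\label{sec:empty}
\subsection{Forms with Constant Coefficients}
We return to the setting of \S\ref{sec:prelim}. For a pair $(I,J)$, view $W=\KK^{S(I,J)}$ as the space of tuples $F=(F_i)_{i\in I}$ of forms of degrees $\delta_i$ on $\KK^J$. Let
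\[
R(I,J)=\{(F,L)\in W\times\Gr(n,\KK^J)\ |\ F_{|L}=0\},
\]
and let $D(I,J)\subset W$ be its image. For $m\geq1$, let $\mathbb S_m\subset\Gr(m,\KK^{2m})$ be one of the two disjoint families of $m$-dimensional subspaces on which $\sum_{j=1}^m z_jz_j'$ vanishes. It is irreducible of dimension $\binom m2$.

When the product of the positive degrees is at least three, the next lemma is essentially contained in \cite{DM,BCFS}. We give a short proof covering all cases.

\begin{lemma}\label{lemma:const}\
\begin{enumerate}
\item The codimension of $D(I,J)$ is $e(I,J):=\#I_0+\max(0,\epsilon(I,J))$.
\item If $n=0$ or $\epsilon(I,J)<0$, the general fiber of $R(I,J)\to D(I,J)$ is irreducible.
\item If $q(I,J)>0$, the general fiber is a union of two copies of $\mathbb S_{a_I}$, each with its Pl\"ucker embedding.
\end{enumerate}
\end{lemma}
\begin{proof}
An index $i\in I_0$ only imposes $F_i=0$, and the case $n=0$ is clear. So assume $I_0=\emptyset$ and $n\geq1$, whence $\#J=n+a$. We drop $(I,J)$ from the notation. Note that $\dim W-\dim R=\epsilon-q$.

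Suppose first that $\prod\delta_i\geq3$, so $q=0$. Stratify $R\times_WR$ by $m=\dim L\cap L'$. The pairs $(L,L')$ with given $m$, if there are any, form an irreducible variety of codimension $m(a-n+m)$. Counting monomials in a basis adapted to $L$ and $L'$, we see that the corresponding stratum is irreducible of dimension $2\dim R-\dim W+\gamma(m)$, where
\[
\gamma(m)=\sum_{i\in I}\binom{m-1+\delta_i}{\delta_i}-m(a-n+m).
\]
For $m\geq1$ we have
\[
\gamma(m+1)-2\gamma(m)+\gamma(m-1)=\sum_{\delta_i\geq2}\binom{m+\delta_i-2}{\delta_i-2}-2\geq0.
\]
Since $\gamma(0)=0$ and $\gamma(n)=\epsilon$, it follows that $\gamma(m)\le m\epsilon/n$ for $0\le m\le n$. Lemma \ref{lemma:square} now gives $\codim D\le\max(0,\epsilon)$. The opposite inequality holds because $\dim D\le\dim R$. If $\epsilon<0$, only the stratum $m=0$ is large enough to contain the generic point of a horizontal component. So that component is unique, and the general fiber is irreducible.

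Suppose now that $\prod\delta_i\le2$. For general $(F,L)\in R$, the linear forms among the $F_i$ cut out a subspace $E\supset L$ of dimension $n+\max(0,a_I)$. There are three cases.

If $a_I\le0$, then $E=L$. The general fiber is a point, and $\codim D=\epsilon\geq0$.

If $a_I\geq1$, and either there is no quadric or $a_I>n$, then $\epsilon<0$. The fiber over a general point of $W$ is a Grassmannian, or the variety of $n$-dimensional isotropic subspaces for a smooth quadric in $n+a_I>2n$ variables. Both are non-empty and irreducible.

Finally, let there be a quadric, with $1\le a_I\le n$. On $E$ it equals $\sum_{j=1}^{a_I}z_jz_j'$, where the $z_j$ are equations for $L$ and the $z_j'$ are general. As $2a_I\le\dim E$, these linear forms are independent. The $n$-dimensional isotropic subspaces all contain the radical, which has dimension $n-a_I$. So they form two copies of $\mathbb S_{a_I}$. The general fiber has dimension $q$, and $\codim D=\epsilon=\binom{n-a_I+1}{2}\geq0$.
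\end{proof}

\begin{lemma}\label{lemma:mono}
Let $(I,J)\subset(I',J')$, with $I_+\neq\emptyset$ and $n_J\geq1$. If $\epsilon(I,J)\geq0$, then $\epsilon(I',J')\geq0$.
\end{lemma}
\begin{proof}
Put $\theta=a-a_I+n$ if $\prod_{i\in I_+}\delta_i=2$, and $\theta=\sum_{i\in I_+}\frac1n\binom{n-1+\delta_i}{\delta_i}$ otherwise. Then $\epsilon(I,J)\geq0$ exactly when $\theta\geq a$; in the first case this was seen in the previous proof. Each summand $\frac1n\binom{n-1+\delta}{\delta}$ is non-decreasing in $n$. It equals $1$ for $\delta=1$ and is at least $(n+1)/2$ for $\delta\geq2$. Hence $\theta$ does not decrease when $I$ or $J$ is enlarged.
\end{proof}

\subsection{Identifying the Subsystems}
We apply \S\ref{sec:bertini} with $R$ the variety $R(I,J)$ of the full pair, and $\rho$ its projection to $\KK^S$. Then $\Psi$ is the subproblem of the full pair, so it is birational to $\Phi$ over $\mcH$.

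\begin{lemma}\label{lemma:restrict}
For every pair, $D(S(I,J))=D(I,J)$. Moreover, there is a dominant rational map $\Psi(S(I,J))\dashrightarrow\Phi(I,J)$ over $\mcH$ with irreducible general fibers.
\end{lemma}
\begin{proof}
On the dense open subset of $R$ where $\dim L\cap\KK^J=n_J$, consider the map to $R(I,J)$ given by
\[
(F,L)\mapsto\big((F_i{}_{|\KK^J})_{i\in I},\,L\cap\KK^J\big).
\]
The subspaces $L$ with a given intersection $L'$ form a non-empty open subset of a Grassmannian. The ideal of $L'$ is the sum of the ideals of $L$ and $\KK^J$. So restriction to $\KK^J$ maps the forms vanishing on $L$ onto the forms vanishing on $L'$. Hence our map is surjective, and its fibers are affine space bundles over irreducible varieties. This proves the first claim. The second follows by base change along the evaluation map $\mcH\times T_\pi\to\KK^{S(I,J)}$.
\end{proof}

The next lemma is the reason that pairs suffice, and that no other sets of coefficients need to be tested.

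\begin{lemma}\label{lemma:rect}
Let $U\subset\Lambda_\QQ$ be a subspace.
\begin{enumerate}
\item We have $S_U=S(I,J)$ for a pair in which $I_+$ and $J$ are both empty or both non-empty.
\item If $S(I,J)\subset S_U$, there are characters $\chi_i$ and $\gamma_j$ of $G_U$ such that, for all $i\in I$, $g\in G_U$ and $y\in\KK^J$,
\[
f_i(tg;y)=\chi_i(g)\,f_i\big(t;(\gamma_j(g)y_j)_{j\in J}\big).
\]
\end{enumerate}
In particular, $D(S_U)$ is $G_U$-stable.
\end{lemma}
\begin{proof}
For $\delta_i>0$, write $P_{ij}=P_{i,\delta_ie_j}$ and $U_{ij}=U_{i,\delta_ie_j}$. Polytopes are determined by their support functions, so Lemma \ref{lemma:support} gives identities of Minkowski sums
\[
\delta_iP_{i,\mu}=\sum_j\mu_jP_{ij},\qquad
\delta_{i'}P_{ij}+\delta_iP_{i'j'}=\delta_{i'}P_{ij'}+\delta_iP_{i'j}.
\]
By the second, if $U$ contains $U_{ij}$ and $U_{i'j'}$, it also contains $U_{ij'}$. Thus $\{(i,j)\ |\ U_{ij}\subset U\}$ is a product $I_+\times J$. By the first, $U_{i,\mu}$ is the sum of the $U_{ij}$ with $\mu_j>0$. Adjoining to $I_+$ the indices $i$ with $\delta_i=0$ and $U_{i,0}\subset U$, we obtain the first claim.

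The second claim is clear if $I_+$ or $J$ is empty. Otherwise, note that for $(i,\mu)\in S(I,J)$ and a cocharacter $\nu$ of $G_U$,
\[
\langle\chi_{i,\mu},\nu\rangle=h_{i,\mu}(\nu)=\beta_i(\nu)+\sum_j\mu_jh_j(\nu).
\]
Fix $i_1\in I_+$ and $j_1\in J$, and let $\mu'=\delta_{i_1}e_{j_1}$. Put $\gamma_j=\chi_{i_1,\mu'-e_{j_1}+e_j}/\chi_{i_1,\mu'}$ and $\chi_i=\chi_{i,\delta_ie_{j_1}}$. Then $\gamma_j$ pairs with $\nu$ to $h_j(\nu)-h_{j_1}(\nu)$. Hence $\chi_{i,\mu}=\chi_i\prod_j\gamma_j^{\mu_j}$, as required.

So $G_U$ acts on $\KK^{S_U}$ by rescaling equations and variables. This preserves $D(I,J)$, which is $D(S_U)$ by Lemma \ref{lemma:restrict}.
\end{proof}

\subsection{The Non-Emptiness Theorem}
\begin{thm}\label{thm:empty}
Let $Y$ be any projective toric variety, and assume \eqref{eqn:dd}. Set
\[
c=-\min\{\phi(I,J)\ |\ (I,J)\text{ admissible}\}\geq0.
\]
The $f\in\mcH$ for which $V_{\pi,k}$ is non-empty form an irreducible closed subset of codimension $c$. For general $f$ in this subset, $V_{\pi,k}$ has pure dimension $\phi+c$. In particular, the following are equivalent:
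\begin{enumerate}
\item $V_{\pi,k}$ is non-empty for general $X$;
\item $V_{\pi,k}$ is non-empty for every $X$;
\item $\phi(I,J)\geq0$ for every admissible pair.
\end{enumerate}
If these hold and $\chr\KK=0$, then for general $X$ the scheme $V_{\pi,k}$ is reduced, and it is smooth away from the singular locus of $Z_{\pi,k}$.
\end{thm}
\begin{proof}
The subset in question is the image of the proper map $\Phi\to\mcH$, so it is closed and irreducible. By Proposition \ref{prop:bertini} and Lemma \ref{lemma:rect}, its codimension is $\max_U(e(S_U)-\dim U)$. We must show that this number is $c$. By Lemmas \ref{lemma:const} and \ref{lemma:restrict}, we have $e(S(I,J))=e(I,J)$ for all pairs.

If $(I,J)$ is admissible and $U=U(I,J)$, then $S(I,J)\subset S_U$. Therefore
\begin{equation}\label{eqn:one}
\dim U-e(S_U)\le b(I,J)-e(I,J)\le\phi(I,J).
\end{equation}
Conversely, let $U$ be any subspace, and write $S_U=S(I,J)$ as in Lemma \ref{lemma:rect}. Define
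\begin{equation}\label{eqn:pairU}
(I_U,J_U)=\begin{cases}(I,J)&\text{if }n_J\geq1\text{ and }\epsilon(I,J)\geq0,\\(I_0,\emptyset)&\text{otherwise}.\end{cases}
\end{equation}
In both cases this pair is admissible, $b(I_U,J_U)\le\dim U$, and $e(S_U)=\#I_0+\epsilon(I_U,J_U)$. Hence
\begin{equation}\label{eqn:two}
\phi(I_U,J_U)\le\dim U-e(S_U).
\end{equation}
Together, \eqref{eqn:one} and \eqref{eqn:two} show that the codimension is $c$.

The statement on dimension follows from $\dim\Phi=\dim\mcH+\phi$. In characteristic zero, the general fiber of a dominant map of integral varieties is reduced. The last claim follows from generic smoothness, since $\Phi$ is smooth over $Z_{\pi,k}$.
\end{proof}

\section{Counting Irreducible Components}\label{sec:count}
\subsection{The Largest Critical Pair}
\begin{thm}\label{thm:comp}
Assume \eqref{eqn:dd}, and that $\phi(I,J)\geq0$ for all admissible pairs. Then there is a critical pair $(I^*,J^*)$ containing all others. For general $X$, the number of irreducible components of $V_{\pi,k}$ is
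\[
N=N(\Phi(I^*,J^*)).
\]
For every $X$, the scheme $V_{\pi,k}$ has at most $N$ connected components.

In particular, if $\phi(I,J)>0$ for all admissible pairs with $I\neq\emptyset$, then $V_{\pi,k}$ is irreducible for general $X$ and connected for every $X$.
\end{thm}
\begin{proof}
Let $U^*$ be as in Proposition \ref{prop:bertini}, and write $S_{U^*}=S(\hat I,\hat J)$ as in Lemma \ref{lemma:rect}. Let $(I^*,J^*)$ be the pair attached to $U^*$ by \eqref{eqn:pairU}. It is critical by \eqref{eqn:two}.

Let $(I,J)$ be any critical pair. By \eqref{eqn:one}, the subspace $U(I,J)$ is tight. So it lies in $U^*$, and $(I,J)\subset(\hat I,\hat J)$. If $J=\emptyset$, then $I\subset\hat I_0\subset I^*$. If $J\neq\emptyset$, then
\[
\epsilon(I,J)=b(I,J)-\#I_0\geq\phi(I_0,\emptyset)\geq0.
\]
Lemma \ref{lemma:mono} gives $\epsilon(\hat I,\hat J)\geq0$, and so $(I^*,J^*)=(\hat I,\hat J)$. Thus $(I^*,J^*)$ contains $(I,J)$ in either case.

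By Lemma \ref{lemma:square}, Proposition \ref{prop:bertini} and Lemma \ref{lemma:restrict},
\[
N(\Phi)=N(\Psi)=N(\Psi(S_{U^*}))=N(\Phi(\hat I,\hat J)).
\]
It remains to treat the second case of \eqref{eqn:pairU}, where $(I^*,J^*)=(\hat I_0,\emptyset)$. There, Lemma \ref{lemma:const} shows that $D(\hat I,\hat J)$ is the linear space $\{F_i=0\ |\ i\in\hat I_0\}$, and that $R(\hat I,\hat J)\to D(\hat I,\hat J)$ has irreducible general fibers. The projection $\Phi(\hat I,\hat J)\to\Phi(\hat I_0,\emptyset)$ is the base change of this map along the evaluation map $\Phi(\hat I_0,\emptyset)\to D(\hat I,\hat J)$, which is surjective. So it too has irreducible general fibers, and Lemma \ref{lemma:square} gives $N(\Phi)=N$.

The finite part of the Stein factorization of $\Phi\to\mcH$ has integral source, normal target, and separable degree at most $N$. Its fibers thus have at most $N$ points, which bounds the number of connected components. Finally, $\Phi(\emptyset,\emptyset)=\mcH\times T_\pi$ has irreducible fibers.
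\end{proof}

\begin{cor}\label{cor:ample}
Let $Y$ be nonsingular, $\pi$ maximal, and $\alpha_1,\ldots,\alpha_r$ ample, with $r\geq1$. Let $q$ be the correction for the full pair; thus $q=0$ unless $\prod\delta_i=2$. Then $V_{\pi,k}$ is non-empty for every $X$ if and only if $\phi\geq q$. If $\phi>q$, it is irreducible for general $X$ and connected for every $X$.
\end{cor}
\begin{proof}
Ample classes on $Y$ are basepoint free, so \eqref{eqn:dd} holds, and all $\delta_i>0$. Since $Y$ is nonsingular and $\pi$ is maximal, the span of $\tau_j-v_j$ is independent of $j$ \cite[Lemma 4.4]{IK}. So $\dim\tau_j=b$ for all $j$. The sections of $\alpha_i$ define a finite map on $Y_{\tau_j}$, whose image has dimension $\dim P_{i,\delta_ie_j}$. Hence $b(I,J)=b$ for every admissible pair with $I\neq\emptyset$, and the full pair has $\phi(I,J)=\phi-q$.

Consider any admissible pair with $I\neq\emptyset$. If $\epsilon(I,J)<0$, then $\phi(I,J)>0$. Otherwise, Lemma \ref{lemma:mono} and the monotonicity of $e$ show that $\epsilon(I,J)$ is at most its value for the full pair, so $\phi(I,J)\geq\phi-q$. Now apply Theorems \ref{thm:empty} and \ref{thm:comp}.
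\end{proof}

The positivity hypothesis of \cite[Corollary 3.10]{IK} forces the $\alpha_i$ to be ample, since every invariant curve has intersection number one with some invariant prime divisor. So that result is contained in Corollary \ref{cor:ample}.

\begin{cor}\label{cor:all}
Assume \eqref{eqn:dd} for every maximal Cayley structure of length at least $k$; for example, let $Y$ be normal and the $\alpha_i$ basepoint free. For general $X$, the irreducible components of $\bF_k(X)$ are the components of the $V_{\pi,k}$, where $\pi$ runs over those maximal Cayley structures which satisfy the criterion of Theorem \ref{thm:empty}. Each such $\pi$ contributes $N$ components of dimension $\phi$.

If $Y$ is nonsingular and $\chr\KK=0$, then $\bF_k(X)$ is smooth, and these are its connected components.
\end{cor}
\begin{proof}
A dense open subset of $\Phi$ is dense in the general fiber over $\mcH$. So every component of $V_{\pi,k}$ contains a point lying on no other component of $\bF_k(Y)$. This gives the first statement. In the nonsingular case, $\bF_k(Y)$ is smooth by \cite[Corollary 3.2]{IK}, and Theorem \ref{thm:empty} applies.
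\end{proof}

\subsection{A Formula for the Number of Components}
Keep the hypotheses of Theorem \ref{thm:comp}. Write $(I,J)$ for the largest critical pair, and put $U=U(I,J)$, $n=n_J$ and $q=q(I,J)$. Choose a projection $p:\Lambda\to\Lambda\cap U$. It determines a splitting $T_\pi=T'\times G_U$, where $T'$ has character lattice $\Lambda\cap U$.

Let $Z'$ be a nonsingular projective toric compactification of $T'$ whose fan refines the normal fans of the polytopes $p(Q_j)$, $j\in J$, and $p(P_s)$, $s\in S(I,J)$. Each such polytope $P$ gives a line bundle $\CO(P)$ on $Z'$, generated by the characters at its vertices. Put $\mcL_j=\CO(p(Q_j))$. By Lemma \ref{lemma:support}, there are line bundles $\mcB_i$ with
\begin{equation}\label{eqn:twist}
\CO(p(P_{i,\mu}))=\mcB_i\otimes\bigotimes_{j\in J}\mcL_j^{\otimes\mu_j}\qquad\text{for all }(i,\mu)\in S(I,J).
\end{equation}
Let $\E=\bigoplus_{j\in J}\mcL_j^*$, and let $\cS$ be the tautological subbundle on $\Gr(n,\E)$. Finally, let $d$ be the Pl\"ucker degree of $\mathbb S_{a_I}$ if $q>0$, and let $d=1$ if $q=0$.

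\begin{thm}\label{thm:count}
If $\chr\KK=0$, then for general $X$ the number of irreducible components of $V_{\pi,k}$ is
\[
N=\frac1d\int_{\Gr(n,\E)}c_1(\cS^*)^q\prod_{i\in I}c_{\mathrm{top}}\big(\mcB_i\otimes\Sym^{\delta_i}\cS^*\big).
\]
\end{thm}
\begin{proof}
By Lemma \ref{lemma:rect}(2), the fiber of $\Phi(I,J)$ over $f$ is isomorphic to $G_U\times V'$, where $V'$ is its part with $t\in T'$. By Theorem \ref{thm:comp}, it suffices to count the components of $V'$.

The bundle $\V=\bigoplus_{i\in I}\mcB_i\otimes\Sym^{\delta_i}\cS^*$ is a quotient of the pullback of
\[
\bigoplus_{i\in I}\mcB_i\otimes\Sym^{\delta_i}\E^*=\bigoplus_{s\in S(I,J)}\CO(p(P_s)).
\]
The restrictions of the $f_s$ to $T'$ are sections of the latter bundle, and they generate it as $f$ varies. So for general $f$, the zero scheme $\overline V'$ of the induced section of $\V$ is smooth, and its class is $c_{\mathrm{top}}(\V)$. It has pure dimension
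\[
\dim\Gr(n,\E)-\operatorname{rank}\V=\phi(I,J)+q=q,
\]
and its part over $T'$, which is $V'$, is dense in it. If $q=0$, we are done.

Let $q>0$. The family of all $V'$ is irreducible and surjects onto $R(I,J)$. So for general $f$, every component of $\overline V'$ contains a point $(t,L)$ such that $(f_s(t))_{s\in S(I,J)}$ is a general point of $D(I,J)$. By Lemma \ref{lemma:const}(3), this point lies on a copy of $\mathbb S_{a_I}$ contained in the fiber of $\overline V'$ over $t$. As $\overline V'$ is smooth of dimension $q=\dim\mathbb S_{a_I}$, this copy is the whole component. Thus $c_1(\cS^*)^q$ has degree $d$ on each component.
\end{proof}

\begin{rem}
Put $\xi_j=c_1(\mcL_j)$ and $\zeta_i=c_1(\mcB_i)$. Pushing forward from the Grassmann bundle gives
\[
N=\frac1d\int_{Z'}\ \sum_{K\subset J,\ \#K=n}\frac{\big(\sum_{j\in K}\xi_j\big)^q\prod_{(i,\mu)\in S(I,K)}\big(\zeta_i+\sum_j\mu_j\xi_j\big)}{\prod_{j\in K,\ j'\in J\setminus K}(\xi_j-\xi_{j'})},
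\]
where the sum is first simplified to a polynomial. By \eqref{eqn:twist}, this is a combination of mixed volumes of the $p(Q_j)$ and $p(P_s)$. When $J=\emptyset$, it is the mixed volume of the $P_{i,0}$, $i\in I$, as in Khovanskii's theorem \cite{Kh}.
\end{rem}

\begin{rem}
Reducedness in Theorem \ref{thm:empty} and the formula of Theorem \ref{thm:count} can both fail when $\chr\KK=p>0$. Take a nonsingular projective toric surface on which the pencils $\langle1,t_1\rangle$ and $\langle1,t_1t_2^p\rangle$ are basepoint free, and let $Y$ be its product with $\PP^k$. For these two classes and the family of fibers $\PP^k$, the general $V_{\pi,k}$ is a single point of multiplicity $p$.
\end{rem}

\subsection{Examples}
In the first three examples we take $\chr\KK=0$.

\begin{ex}[A cone]\label{ex:cone}
Let $Y$ be the cone with vertex a line over the quadratic Veronese embedding of $\PP^b$, and let $\alpha_1=\CO_Y(\delta)$ with $\delta\geq1$. The rulings give a Cayley structure of length two in which $\tau_0$ and $\tau_1$ are points and $\dim\tau_2=b$. For $k=1$ and $I=\{1\}$ we find
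\[
\phi(I,\{0,1\})=0,\qquad\phi(I,\{0,2\})=\phi(I,\{1,2\})=b,\qquad\phi(I,\{0,1,2\})=b+1-\delta.
\]
So the general $V_{\pi,1}$ is non-empty exactly when $\delta\le b+1$. If $\delta\le b$, the largest critical pair is $(I,\{0,1\})$, and $N=\int_{\PP^1}c_1(\CO(\delta))=\delta$.
\end{ex}

\begin{ex}[A pencil of quadrics]
Let $Y=\PP^4\times\PP^1$ and $\alpha_1=(2,1)$, and consider $2$-planes in the copies of $\PP^4$. Here $\phi=q=1$, so the full pair is critical. The pencil contains five cones, each with two families of planes, so $N=10$. Thus the condition $\phi>q$ in Corollary \ref{cor:ample} cannot be weakened to $\phi>0$.
\end{ex}

\begin{ex}[Plane cubics]
Let $Y=\PP^2\times\PP^2$ and $\alpha_1=(3,m)$, and consider lines in the copies of the first factor. Then $\phi=0$ for all $m\geq0$. For $m\geq1$, the full pair is critical, and
\[
N=\int_{\PP^2\times\Gr(2,3)}c_4\big(\CO(m)\otimes\Sym^3\cS^*\big)=21m^2.
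\]
For $m=3$ this is the number $189$ of \cite[Example 1.1]{IK}. For $m=0$, the full pair has $\phi(I,J)=-2$. Accordingly, the plane cubics containing a line have codimension two.

This example calls for two amendments to \cite{IK}. First, the case $m=0$ satisfies the hypotheses of \cite[Theorem 3.8]{IK} as printed. The proof there needs hypothesis (3) for all facets containing $\sigma$ but not $\tau$; Corollary 3.10 of \cite{IK} is unaffected. Second, the formula of \cite[Theorem 4.5]{IK} must in general be twisted by the bundles $\mcB_i$, since otherwise it does not depend on $m$.
\end{ex}

\begin{ex}[Without \eqref{eqn:dd}, the characteristic matters]\label{ex:char}
Split the basis $e_1,\ldots,e_9$ of $\ZZ^9$ into three triples. Subdivide the fan of $\PP^9$ along the nine vectors $e_j+e_{j'}-e_{j''}$, where $\{j,j',j''\}$ is one of the triples, and resolve singularities. This can be done projectively and without changing the positive orthant. Blow up the fixed point of that orthant, obtaining a nonsingular $Y$ with exceptional divisor $E\cong\PP^8$. Embed $Y$ by $mA-E$, where $A$ is the pullback of an ample class and $m\gg0$. Then $E$ is a linear space, and it is the only plane of a Cayley structure $\pi$ of length eight. This structure is maximal, because $E$ has negative normal bundle.

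The inequalities
\[
w_j\geq0,\qquad 2\le\sum_jw_j\le2,\qquad w_{j''}\le w_j+w_{j'}
\]
all have rays of the fan as inner normals. Taking large coefficients on the other rays, we see that they define the polytope of an invariant divisor, which has degree two on $E$. Its lattice points are the sums of two distinct basis vectors from the same triple. After rescaling and renaming coordinates, a general member of its class therefore meets $E$ in the quadric
\[
\sum_{j=1}^3(x_jy_j+x_jz_j+y_jz_j)=\sum_{j=1}^3(x_j+z_j)(y_j+z_j)-\sum_{j=1}^3z_j^2.
\]
If $\chr\KK\neq2$, this quadric is smooth and contains no $4$-plane. If $\chr\KK=2$, it contains the $4$-plane defined by $x_j+z_j=0$ for all $j$ and $z_1+z_2+z_3=0$. So the general $V_{\pi,4}$ is non-empty precisely in characteristic two.
\end{ex}

\end{document}
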